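# The Calabi flow along log canonical degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the weak Calabi flow is continuous along degenerations of compact Kähler varieties with semi-log canonical central fibre. This fibre may be reducible, and the limit is the gradient flow of its Mabuchi functional, with cone angle zero along the double locus. We deduce that the infimum of the Calabi energy is upper semi-continuous, and that optimal destabilizing rays converge when it does not jump. The proof rests on the continuity of the Mabuchi–Darvas distances in families and on a compactness theorem for adapted measures of infinite mass.

## Introduction

Calabi [Cal] proposed to look for constant scalar curvature Kähler (cscK) metrics by following the equation
$$\partial_s u=S(\omega+dd^cu)-\bar S,$$
which is the gradient flow of the Mabuchi functional. Smooth solutions exist for all time on curves [Chr] and, according to a recent preprint, on surfaces [Sur]. In high dimension they can become singular in finite time [OAI]. Streets [Str] and Berman–Darvas–Lu [BDL] constructed a *weak Calabi flow* in the metric completion $(\mathcal E^2,d_2)$ of the space of Kähler potentials. It exists for all time on every compact Kähler manifold, and it agrees with the smooth flow as long as the latter exists.

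For moduli problems one needs to know how the flow depends on the complex structure, especially when the manifold degenerates. Chen–Sun [CS] studied this dependence near a smooth cscK manifold. Along singular degenerations, attention has gone to static problems, such as Kähler–Einstein metrics [DGG, PT] and cscK metrics near a klt fibre [PTT]. We know of no convergence result for the Calabi flow along a singular degeneration.

This article determines the limit for all locally stable degenerations over a disc. There are two parts:

- **Convergence of the variational structure.** The finite energy spaces of the fibres converge, together with their distances, geodesics and Mabuchi functionals.
- **Convergence of the dynamics.** The central fibre carries a weak Calabi flow, and this is the limit of the flows on nearby fibres.

### Convergence of Calabi flows

Let $(\mathcal X,\omega)$ be a normal Kähler space of dimension $n+1$. Let $\pi:\mathcal X\to\mathbb D$ be a proper surjective holomorphic map with connected fibres $X_t$. We call $\pi$ a *log canonical degeneration* if $X_0$ is reduced, $K_{\mathcal X}$ is $\mathbb Q$-Cartier, and $(\mathcal X,X_0)$ is log canonical. We shrink $\mathbb D$ freely. In particular, $X_t$ is normal for $t\ne0$ and every pair $(\mathcal X,X_t)$ is log canonical.

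A smooth metric on $K_{\mathcal X/\mathbb D}$ induces volume forms $\mu_t$ on $X_t^{\rm reg}$. Their Ricci forms are the restrictions of a smooth closed form $\Theta$ on $\mathcal X$. With the notation of Section 1, the Mabuchi functional is
$$\mathbf M_t(u)=\int\log\frac{\mathrm{MA}(u)}{\mu_t}\,\mathrm{MA}(u)+\bar S\,\mathbf E(u)-n\mathbf E_\Theta(u),\qquad \bar S=\frac nV\int_{X_t}\Theta\wedge\omega^{n-1}.$$
On a smooth fibre this is the usual functional, up to a constant. On $X_0$, potentials live on the normalization and $\mu_0$ has poles along the double locus. Thus $\mathbf M_0$ is a Mabuchi functional of cusp type (compare [Auv]).

Fix a sequence $t_k\to0$, and use the index $k$ for objects on $X_{t_k}$. Following [PT, PTT], potentials $u_k$ converge *weakly* to $u_0$ if they are uniformly bounded above and converge in $L^1$ in local holomorphic trivializations of $\pi$ along $X_0^{\rm reg}$. They converge *strongly* if also $\mathbf E(u_k)\to\mathbf E(u_0)>-\infty$. We say that they converge *in $\mathcal E^2$* if moreover $d_2(0,u_k)\to d_2(0,u_0)<\infty$. For example, the zero potentials converge in $\mathcal E^2$.

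The metric slope $|\partial\mathbf M_t|$ extends the Calabi energy $\|S-\bar S\|_{L^2}$ to $\mathcal E^2$; see [Xia].

**Theorem A.** *Let $\pi$ be a log canonical degeneration. Each $\mathbf M_t$, including $\mathbf M_0$, is convex and lower semi-continuous on $\mathcal E^2(X_t)$ and has dense domain. It therefore has a gradient flow.*

*Suppose that $u_k\to u_0$ in $\mathcal E^2$, and let $c_k,c_0$ be the flows with these initial data. Then:*

1. *$c_k(s_k)\to c_0(s)$ in $\mathcal E^2$ whenever $s_k\to s\in[0,\infty)$;*
2. *for every $s>0$, we have $\mathbf M_k(c_k(s))\to\mathbf M_0(c_0(s))$, and the volume forms converge in $L^1_{\rm loc}$ along $X_0^{\rm reg}$;*
3. *$|\partial\mathbf M_k|(c_k(s))\to|\partial\mathbf M_0|(c_0(s))$ for all but countably many $s>0$.*

This is a theorem about finite energy topologies. We do not prove that $c_0$ is smooth on $X_0^{\rm reg}$, or that the metric tensors converge smoothly there.

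### Convergence of finite energy spaces

Theorem A follows from a static statement.

**Theorem B.** *Let $\pi$ be a log canonical degeneration.*

1. *If $u_k\to u_0$ and $v_k\to v_0$ strongly, then $d_1(u_k,v_k)\to d_1(u_0,v_0)$. For uniformly bounded sequences the same holds for every $d_p$, $1\le p<\infty$. For sequences converging in $\mathcal E^2$ it holds for $d_2$, and the weak geodesics joining them converge in $\mathcal E^2$.*
2. *If $d_2(0,u_k)$ and $\mathbf M_k(u_k)$ are bounded above, a subsequence converges strongly to some $u_0\in\mathcal E^2(X_0)$. Along any such subsequence, $\mathbf M_0(u_0)\le\liminf\mathbf M_k(u_k)$.*
3. *Every $u_0\in\mathcal E^2(X_0)$ is the limit in $\mathcal E^2$ of a sequence with $\mathbf M_k(u_k)\to\mathbf M_0(u_0)$.*

The closest earlier work is that of Pan–Tô–Trusiani [PTT]. When $X_0$ is klt, they proved that entropy bounds give strong compactness in families, extending [BBEGZ], and that the Mabuchi functional is strongly lower semi-continuous. They also constructed strongly convergent approximations on nearby fibres.

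Their arguments use exponential integrability of potentials, which fails for $\mu_0$ in our setting because $\mu_0$ can have infinite mass. We damp $\mu_t$ by a $\log\log$ weight, as in [BG, DGG]. We then use the $d_2$ bound to prevent energy from escaping into the cusps.

Part (1) of Theorem B only needs $X_0$ to be reduced. The passage from Theorem B to Theorem A follows the scheme of Mosco convergence in CAT(0) spaces [KS, Bac].

### Semi-continuity of instability

Set
$$\mathbf m_t=\inf_{\mathcal E^2(X_t)}|\partial\mathbf M_t|.$$
Along a unit speed geodesic ray, the asymptotic slope of $\mathbf M_t$ is at least $-\mathbf m_t$. We call the ray *optimal* if equality holds. Xia [Xia] constructed optimal rays from the weak Calabi flow when the infimum is positive.

**Theorem C.** *For a log canonical degeneration, $\limsup_{t\to0}\mathbf m_t\le\mathbf m_0$. If $\mathbf m_k\to\mathbf m_0>0$ and $\ell_k,\ell_0$ are optimal rays issuing from $0$, then $\ell_k(r)\to\ell_0(r)$ in $\mathcal E^2$ for every $r\ge0$.*

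On a smooth polarized fibre, $\mathbf m_t$ is the infimum of $\|S-\bar S\|_{L^2}$ over smooth metrics in the class. This follows from Hisamoto's recent proof [His] of Donaldson's conjecture [Don]. Theorem C then produces smooth metrics on nearby fibres with Calabi energy at most $\mathbf m_0+o(1)$. Our proofs do not use this identification.

### Organization of the article

- Section 1 collects facts on finite energy spaces and gradient flows, and expresses $d_p$ in terms of $d_1$.
- Section 2 treats distances in families and proves Theorem B(1).
- Section 3 treats the Mabuchi functional and completes the proof of Theorem B.
- Section 4 proves Theorems A and C and discusses examples.

## 1. Preliminaries

### 1.1. Finite energy spaces

Let $(X,\omega)$ be a reduced compact Kähler space of pure dimension $n$, and put $V=\int_X\omega^n$. A *potential* is an $\omega$-psh function on $X^{\rm reg}$ that is bounded above and is not identically $-\infty$ on any component.

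Equivalently, it is a $q^*\omega$-psh function on a Kähler resolution $q:Y\to X$. Here $Y$ may be disconnected, and $q^*\omega$ is semipositive and big on each component. We use the standard pluripotential theory of such classes [BEGZ, GZ].

Write $\omega_u=\omega+dd^cu$ and $\mathrm{MA}(u)=V^{-1}\omega_u^n$, using non-pluripolar products. The space $\mathcal E^p$ consists of the potentials of full mass with $u\in L^p(\mathrm{MA}(u))$. The energy
$$\mathbf E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int u\,\omega_u^j\wedge\omega^{n-j}$$
satisfies
$$\int(u-v)\,\mathrm{MA}(u)\le\mathbf E(u)-\mathbf E(v)\le\int(u-v)\,\mathrm{MA}(v).\tag{1.1}$$
Let $P(f)$ be the largest potential below $f$, and put $P(u,v)=P(\min\{u,v\})$.

For smooth Kähler potentials on a manifold, joined by the weak geodesic $\gamma$, one has [Dar]
$$d_p(u,v)^p=\int|\dot\gamma_0|^p\,\mathrm{MA}(u).\tag{1.2}$$
On a component of $Y$, the distance between envelopes of smooth functions is the limit of the distances between their envelopes for $q^*\omega+\varepsilon\omega_Y$. It extends to $\mathcal E^p$ by decreasing approximation [DG, DL1]. We add the contributions to $d_p^p$ of the components, keeping the common normalization $V$.

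The following properties are proved in [Dar, DG, DL1, Gup]. They pass at once to disjoint unions.

**(P1)** One has $d_1(u,v)=\mathbf E(u)+\mathbf E(v)-2\mathbf E(P(u,v))$ and $|\mathbf E(u)-\mathbf E(v)|\le d_1(u,v)\le d_p(u,v)\le\sup|u-v|$.

**(P2)** The quantities $d_p(u,v)^p$ and $\int|u-v|^p(\mathrm{MA}(u)+\mathrm{MA}(v))$ are comparable, with constants depending only on $n$ and $p$.

**(P3)** The space $(\mathcal E^p,d_p)$ is complete, and $d_p$-convergence implies $L^1$-convergence. Monotone almost everywhere convergence within $\mathcal E^p$ implies $d_p$-convergence. A decreasing $d_p$-bounded sequence has its limit in $\mathcal E^p$.

**(P4)** Weak geodesics have constant speed for every $d_p$. The space $(\mathcal E^2,d_2)$ is CAT(0):
$$d_2(w,\gamma_\theta)^2\le(1-\theta)d_2(w,\gamma_0)^2+\theta d_2(w,\gamma_1)^2-\theta(1-\theta)d_2(\gamma_0,\gamma_1)^2.\tag{1.3}$$

For $w=\max\{u,v\}$, inequality (1.1) together with (P1) and (P2) gives
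$$\begin{aligned}d_1(u,v)&\le d_1(u,w)+d_1(w,v)\\&\le2\int(u-v)_+\mathrm{MA}(v)+\mathbf E(v)-\mathbf E(u)\le C_nd_1(u,v).\end{aligned}\tag{1.4}$$
For a bounded potential $w$ and $0<\varepsilon\le1$, the binomial formula gives
$$\mathrm{MA}(\varepsilon w)\le\mathrm{MA}(0)+V^{-1}\sum_{i=1}^na_i\,\omega_w^i\wedge\omega^{n-i},\qquad a_i\ge0,\quad\sum a_i\le n\varepsilon.\tag{1.5}$$

### 1.2. Recovering $d_p$ from $d_1$

For $\tau\ge0$ put
$$D_\tau(u,v)=d_1(u+\tau,v)+d_1(u,v+\tau)-2\tau.$$
By (P1), $0\le D_\tau\le2d_1$, and $D_\tau(u,v)=0$ for $\tau\ge\sup|u-v|$. The next lemma is an analogue of the truncation method used for graded norms in [CM].

**Lemma 1.1.** *Let $u$ be a bounded potential, $v\in\mathcal E^1$ and $p>1$. Then*
$$d_p(u,v)^p=\frac{p(p-1)}2\int_0^\infty D_\tau(u,v)\,\tau^{p-2}d\tau,$$
*where the left side means $+\infty$ if $v\notin\mathcal E^p$.*

*Proof.* For smooth Kähler potentials on a manifold, adding a constant to an endpoint shifts $\dot\gamma_0$ by a constant. Hence (1.2) gives
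$$D_\tau(u,v)=2\int(|\dot\gamma_0|-\tau)_+\,\mathrm{MA}(u),$$
and the formula follows from Fubini's theorem. By dominated convergence it survives the uniformly bounded approximations that define $d_p$. It therefore holds for bounded potentials on $X$.

In general, put $v_j=\max\{v,-j\}$. Then
$$\tfrac12D_\tau(u,v_j)=\big[\mathbf E(v_j)-\mathbf E(P(u+\tau,v_j))\big]+\big[\mathbf E(u)-\mathbf E(P(u,v_j+\tau))\big].$$
By (P1), both brackets converge to the corresponding brackets for $v$. The first lies between $0$ and $(\sup(v_1-u)-\tau)_+$. The second is nonnegative and increases with $j$. So the integrals converge, and (P3) finishes the proof. ∎

### 1.3. Twisted energies

For a smooth closed $(1,1)$-form $\eta$ and a bounded potential $u$, set
$$\mathbf E_\eta(u)=\frac1{nV}\sum_{j=0}^{n-1}\int u\,\eta\wedge\omega_u^j\wedge\omega^{n-1-j}.$$
Estimates of the following kind go back to [BBGZ]. We include the proof because the constant must not depend on $X$.

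**Lemma 1.2.** *If $-A\omega\le\eta\le A\omega$, then*
$$|\mathbf E_\eta(u)-\mathbf E_\eta(v)|\le C_nA\,d_1(u,v)^{1/2}\big(d_1(0,u)+d_1(0,v)\big)^{1/2}.$$
*In particular $\mathbf E_\eta$ extends to $\mathcal E^1$, with the same bound.*

*Proof.* By (1.4), we may pass through $\max\{u,v\}$ and assume that $f=v-u\ge0$. Put $w=(u+v)/2$. The left side is at most $C_nA/V$ times
$$\int f\,\omega\wedge\omega_w^{n-1}=\int f\,\omega_w^n+\int df\wedge d^cw\wedge\omega_w^{n-1}.$$
The first term on the right is at most $C_nVd_1(u,v)$. For the second, apply Cauchy–Schwarz together with
$$\int df\wedge d^cf\wedge\omega_w^{n-1}\le\int f(\omega_u^n-\omega_v^n)\le C_nVd_1(u,v),$$
$$\int dw\wedge d^cw\wedge\omega_w^{n-1}\le\int w(\omega^n-\omega_w^n)\le C_nVd_1(0,w).$$
Finally, $d_1(0,w)\le d_1(0,u)+d_1(u,v)$ since $u\le w\le v$. ∎

### 1.4. Gradient flows in CAT(0) spaces

We use the following results of Mayer [May]; see also [Bac, Ch. 5] and [AGS, Thms. 2.4.15 and 4.0.4].

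Let $F$ be a convex lower semi-continuous function with dense domain on a complete CAT(0) space. For $\tau>0$, the function $F+d(u,\cdot)^2/2\tau$ has a unique minimizer $J_\tau u$. The maps $\Phi_s=\lim_mJ_{s/m}^m$ form a continuous semigroup of $1$-Lipschitz maps, the gradient flow of $F$. For every $v$ and $0\le s<s'$,
$$\tfrac12d(J_\tau u,v)^2-\tfrac12d(u,v)^2\le\tau\big(F(v)-F(J_\tau u)\big),\tag{1.6}$$
$$\tfrac12d(\Phi_{s'}u,v)^2-\tfrac12d(\Phi_su,v)^2\le(s'-s)\big(F(v)-F(\Phi_{s'}u)\big).\tag{1.7}$$

The slope is
$$|\partial F|(u)=\sup_{v\ne u}\frac{(F(u)-F(v))_+}{d(u,v)},$$
with the value $+\infty$ outside the domain. Both $F$ and $|\partial F|$ are nonincreasing along the flow. On $(0,\infty)$, the function $s\mapsto F(\Phi_su)$ is finite and convex, with right derivative $-|\partial F|(\Phi_su)^2$.

## 2. Mabuchi geometry in families

The conditions on $K_{\mathcal X}$ are not used in this section. Throughout, we allow $t_k=0$. Our statements therefore also apply to sequences on $X_0$, or on any fixed fibre after recentring the disc.

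### 2.1. Weak convergence

Let $\mathcal Z$ be the locus where $\pi$ is not smooth, so that $\mathcal Z\cap X_t=X_t^{\rm sing}$. Choose a resolution $\sigma:\mathcal Y\to\mathcal X$ by blow-ups over $\mathcal Z$. We require $\sigma^{-1}(\mathcal Z)$ to be a divisor, and $B=\sigma^{-1}(\mathcal Z\cup X_0)$ to have simple normal crossings.

There is an effective divisor $F$ with support $\sigma^{-1}(\mathcal Z)$ such that $-F$ is $\sigma$-ample. For a suitable metric and constants $a>0$ and $b$, the function
$$\rho=a\log|s_F|^2-b\le-1$$
is smooth and $\omega$-psh on $\mathcal X\setminus\mathcal Z$. It tends to $-\infty$ along $\mathcal Z$.

The volume $V$ of the fibres is constant, and $\pi$ is a submersion off $\mathcal Z$. Hence, for small $t$, the volume of $X_t$ outside a large compact subset of $\mathcal X\setminus\mathcal Z$ is as small as we wish.

The sub-mean value inequality on $n$-dimensional analytic subsets of a ball has a constant independent of the subset [Dem]. Using finitely many local embeddings of $\mathcal X$, and then (P2), we obtain uniformly in $t$
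$$\sup_{X_t}u\le C\Big(1+\int|u|\,\mathrm{MA}(0)\Big)\le C'\big(1+d_1(0,u)\big).\tag{2.1}$$
By local compactness of psh functions, every $d_1$-bounded sequence thus has a weakly convergent subsequence.

### 2.2. Test potentials

A *test potential* is a smooth function $\phi$ on $\mathcal X$ that is constant outside a compact subset of $\mathcal X\setminus\mathcal Z$ and satisfies $\omega+dd^c\phi>0$ on $X_0^{\rm reg}$.

For small $t$, its restriction $\phi_t$ is a potential with $\mathrm{MA}(\phi_t)\le C\,\mathrm{MA}(0)$. The functions $\mathbf E(\phi_t)$ and $\mathbf E_\eta(\phi_t)$ are continuous at $t=0$, for every smooth closed $\eta$ on $\mathcal X$. If $u_k\to u_0$ weakly, the upper bound on $u_k$ and the smallness of the volume near $\mathcal Z$ give
$$\begin{gathered}\int(u_k-\phi_k)_+\mathrm{MA}(\phi_k)\to\int(u_0-\phi_0)_+\mathrm{MA}(\phi_0),\\ \limsup_k\int(u_k-\phi_k)\,\mathrm{MA}(\phi_k)\le\int(u_0-\phi_0)\,\mathrm{MA}(\phi_0).\end{gathered}\tag{2.2}$$

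**Lemma 2.1.** *Let $v$ be a bounded potential on $X_0$, and let $f\in C^0(X_0)$ satisfy $v\le f$. For any $p\ge1$ and $\delta>0$, there is a test potential with $\phi_0<f+\delta$ and $d_p(\phi_0,v)<\delta$. In particular, test potentials are dense in $\mathcal E^p(X_0)$.*

*Proof.* On a Kähler resolution $Y$ of $X_0$, choose smooth functions $v_j\downarrow v$ that are $(q^*\omega+\omega_Y/j)$-psh [BK]. Fix $A>\sup|v|$. Let $\max_\varepsilon$ be a regularized maximum with error at most $\varepsilon$, and put
$$w_{\varepsilon,j}=\max\nolimits_\varepsilon\{(1-2\varepsilon)v_j+\varepsilon\rho,\,-A\}.$$
This function equals $-A$ outside a compact subset of $X_0^{\rm reg}$ that does not depend on $j$. Near that compact set,
$$\omega+dd^c\big((1-2\varepsilon)v_j+\varepsilon\rho\big)\ge\varepsilon\omega-\omega_Y/j>0$$
for large $j$. So $w_{\varepsilon,j}$ extends to a test potential.

As $j\to\infty$, it decreases to a potential within uniform distance $O(\varepsilon)$ of
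$$\max\{(1-2\varepsilon)(v+A)+\varepsilon\rho,\,0\}-A.$$
The latter increases to $v$ on $X_0^{\rm reg}$ as $\varepsilon\downarrow0$. Choose $\varepsilon$ small and then $j$ large. Property (P3) gives the distance bound, and Dini's argument gives $w_{\varepsilon,j}<f+\delta$. ∎

**Lemma 2.2.** *If $u_k\in\mathcal E^1(X_k)$ converges weakly to $u_0$, then $\limsup\mathbf E(u_k)\le\mathbf E(u_0)$.*

*Proof.* Put $v=\max\{u_0,-j\}$. By (1.1) and (2.2), every test potential satisfies
$$\limsup_k\mathbf E(u_k)\le\mathbf E(\phi_0)+\int(v-\phi_0)\,\mathrm{MA}(\phi_0).$$
Let $\phi_0\to v$ in $d_1$, using (P2), and then let $j\to\infty$. ∎

**Proposition 2.3.** *For $f\in C^0(\mathcal X)$, the function $t\mapsto\mathbf E(P(f|_{X_t}))$ is continuous at $0$. For test potentials $\phi,\phi'$ and every $p\ge1$, we have $d_p(\phi_t,\phi'_t)\to d_p(\phi_0,\phi'_0)$.*

*Proof.* The envelopes are uniformly bounded, and each of their weak limits lies below $f$. Lemma 2.2 therefore gives upper semi-continuity.

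Next, apply Lemma 2.1 to $v=P(f|_{X_0})$. The resulting test potential satisfies $\phi_t<f+\delta$ for small $t$. Hence
$$\liminf_{t\to0}\mathbf E(P(f|_{X_t}))\ge\mathbf E(\phi_0)-\delta\ge\mathbf E(v)-2\delta.$$
This proves the first assertion. The second follows for $p=1$ by taking $f=\min\{\phi,\phi'\}$ in (P1). For $p>1$, use Lemma 1.1 and dominated convergence. ∎

### 2.3. Metric convergence

**Definition 2.4.** A sequence $u_k\in\mathcal E^p(X_k)$ *$d_p$-converges* to $u_0\in\mathcal E^p(X_0)$ if $d_p(u_k,\phi_k)\to d_p(u_0,\phi_0)$ for every test potential $\phi$.

Lemma 2.1, Proposition 2.3 and the triangle inequality give three rules.

**(C1)** If $u_k$ and $v_k$ $d_p$-converge, then $d_p(u_k,v_k)\to d_p(u_0,v_0)$.

**(C2)** Suppose that $u_k^j$ $d_p$-converges to $u_0^j$ for each $j$. If $d_p(u_0^j,u_0)$ and $\limsup_kd_p(u_k^j,u_k)$ tend to $0$ as $j\to\infty$, then $u_k$ $d_p$-converges to $u_0$.

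**(C3)** Convergence can be checked on a countable dense set of test potentials, so diagonal arguments apply. In particular, every element of $\mathcal E^p(X_0)$ is a $d_p$-limit.

By (C2) and $d_1\le d_p$, a $d_p$-convergent sequence is $d_1$-convergent.

**Proposition 2.5.** *Strong convergence is equivalent to $d_1$-convergence. For uniformly bounded sequences, it implies $d_p$-convergence for all $p$.*

*Proof.* If $u_k\to u_0$ strongly, then (1.4) and (2.2) give
$$\limsup_kd_1(u_k,\phi_k)\le C_nd_1(u_0,\phi_0).$$
Now use density and (C2).

Conversely, assume $d_1$-convergence. Comparison with test potentials shows that $\mathbf E(u_k)\to\mathbf E(u_0)$. Let $u'$ be a weak limit of a subsequence. Lemma 2.2 gives $\mathbf E(u')\ge\mathbf E(u_0)$, while (2.2) and (P2) give
$$\int(u'-\phi_0)_+\mathrm{MA}(\phi_0)\le C_nd_1(u_0,\phi_0).$$
By (1.4), $d_1(u',\phi_0)\le C_n'd_1(u_0,\phi_0)$ for every test potential. Thus $u'=u_0$.

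The last assertion follows from Lemma 1.1 by dominated convergence. ∎

**Proposition 2.6.** *Let $u_k\to u_0$ strongly, with $d_2(0,u_k)$ bounded, and let $v_k$ $d_2$-converge to $v_0$. Then $u_0\in\mathcal E^2$ and*
$$d_2(u_0,v_0)\le\liminf d_2(u_k,v_k).$$
*If $d_2(u_k,v_k)\to d_2(u_0,v_0)$, then $u_k$ $d_2$-converges to $u_0$.*

*Proof.* For a test potential, Proposition 2.5 gives $D_\tau(\phi_k,u_k)\to D_\tau(\phi_0,u_0)$. Lemma 1.1 and Fatou's lemma prove the first assertion for $v_k=\phi_k$. The general case follows by density.

For the second assertion, choose $w_k$ $d_2$-converging to $u_0$, and let $z_k$ be the midpoint of $u_k$ and $w_k$. Since $d_1(z_k,u_k)=\frac12d_1(w_k,u_k)\to0$, the sequence $z_k$ converges strongly to $u_0$. By (1.3),
$$\tfrac14d_2(u_k,w_k)^2\le\tfrac12d_2(v_k,u_k)^2+\tfrac12d_2(v_k,w_k)^2-d_2(v_k,z_k)^2.$$
The first assertion, applied to $z_k$, shows that the right side has upper limit at most $0$. ∎

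Taking $v_k=0$, we see that $d_2$-convergence is exactly convergence in $\mathcal E^2$ as defined in the Introduction.

*Proof of Theorem B(1).* The statements on distances follow from (C1) and Propositions 2.5 and 2.6. Let $\gamma^k$ be the geodesic from $u_k$ to $v_k$, and choose $w_k\to\gamma^0_\theta$ in $\mathcal E^2$. By (C1), the right side of (1.3) for $w_k$ and $\gamma^k$ tends to $0$. Hence $\gamma^k_\theta\to\gamma^0_\theta$ in $\mathcal E^2$. ∎

## 3. The Mabuchi functional in log canonical families

### 3.1. Adapted measures

**Lemma 3.1.** *Uniformly in $t$, we have on $X_t$*
$$\omega^n\le C\mu_t,\qquad\int(-\rho)^{-n-1}d\mu_t\le C,\qquad\int|\rho|\,\omega^n\le C.$$

*Proof.* Let $w_1,\dots,w_N$ be local embedding coordinates of $\mathcal X$. On the fibres, $\omega^n$ is comparable to $\sum_{|J|=n}|dw_J|^2$. If $mK_{\mathcal X}$ is Cartier, then $(dw_J\wedge d\pi)^{\otimes m}$ extends by normality to a section of $mK_{\mathcal X}$. This proves the first bound.

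By Fatou's lemma, it suffices to prove the other two bounds for $t\ne0$. We work in finitely many charts of $\mathcal Y$ centred over $X_0$.

The strict transforms of distinct components of $X_0$ are disjoint. Otherwise, a codimension two stratum of $B$ would lie in a third component, over $\mathcal Z$. We can therefore choose coordinates with $\pi=\prod z_i^{b_i}$ and $b_0>0$, in which the components of $B$ other than $\{z_0=0\}$ all lie over $\mathcal Z$. Write these components as $\{z_i=0\}$, for $i\in I\subset\{1,\dots,n\}$.

Let $\Omega$ be the standard local generator of $K_{\mathcal Y}+B$. On a fibre, $\Omega/(d\pi/\pi)$ defines a constant multiple of the measure
$$\beta=\prod_{i\in I}|z_i|^{-2}\,dV(z_1,\dots,z_n).$$
The fibre projects at most $b_0$-to-one to these $n$ coordinates. Since $-\rho\ge c(1+\sum_I\log|z_i|^{-1})$, we get
$$\int(-\rho)^{-n-1}d\beta\le C\int_{\mathbb R_+^I}\Big(1+\sum x_i\Big)^{-n-1}dx\le C'.$$
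Log canonicity says that a generator of $m(K_{\mathcal X}+X_0)$ pulls back to a holomorphic multiple of $\Omega^{\otimes m}$. Thus $\mu_t\le C\beta$, which proves the second bound.

Finally, write $\sigma^*(dw_J\wedge d\pi/\pi)=h\Omega$, with $h$ holomorphic. The residue of this form vanishes along every component of $\sigma^{-1}(\mathcal Z)$. Indeed, it has no pole along a horizontal component, and $dw_J$ restricts to zero on a vertical one, whose image has dimension less than $n$.

Hence $|h|^2\le Ce^{\delta\rho}$ for some $\delta>0$, and so $\omega^n\le Ce^{\delta\rho}\beta$. The third bound follows from $|\rho|e^{\delta\rho}\le C(-\rho)^{-n-1}$. ∎

Define
$$\psi=-(n+2)\log(-\rho),\qquad\lambda_t=e^\psi\mu_t.$$
By Lemma 3.1, the measures $\lambda_t$ have bounded mass and
$$\lambda_t(\rho<-L)\le C/L.\tag{3.1}$$
They vary smoothly off $\mathcal Z$, so $\lambda_t\to\lambda_0$ weakly on $\mathcal X$.

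**Lemma 3.2.** *For $u\in\mathcal E^2(X_t)$, we have $\int\psi^2\,\mathrm{MA}(u)\le C(1+d_2(0,u))^2$, uniformly in $t$.*

*Proof.* Put $\chi(x)=-\log(-x)$, $\rho_j=\max\{\rho,-j\}$ and $v_j=\chi(\rho_j)$. The $v_j$ are bounded potentials.

For $1\le L<j$, let $\chi_L$ agree with $\chi$ on $(-\infty,-L]$ and continue affinely with slope $1/L$. Then $w=L\chi_L(\rho_j)$ is a bounded potential, and $v_j=w/L$ on $\{\rho<-L\}$. By (1.5) and Lemma 3.1,
$$\mathrm{MA}(v_j)(\rho<-L)\le\mathrm{MA}(0)(\rho<-L)+n/L\le C/L.$$
So $\{v_j<-r\}$ has measure at most $Ce^{-r}$ for both $\mathrm{MA}(v_j)$ and $\mathrm{MA}(0)$.

By (P2) and (P3), the limit $v=\psi/(n+2)$ lies in $\mathcal E^2(X_t)$, with $d_2(0,v)\le C$. To conclude, use $v^2\le2(v-u)^2+2u^2$ and (P2). ∎

For a probability measure $\nu$ and a finite measure $\lambda$, set $\mathrm{Ent}(\nu|\lambda)=\int\log(d\nu/d\lambda)\,d\nu$, with the value $+\infty$ if $\nu\not\ll\lambda$. Recall that
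$$\mathrm{Ent}(\nu|\lambda)=\sup_f\Big(\int f\,d\nu-\log\int e^fd\lambda\Big),\tag{3.2}$$
where $f$ may range over either continuous or bounded Borel functions. The precise meaning of the Mabuchi functional on $\mathcal E^2(X_t)$ is
$$\mathbf M_t(u)=\mathrm{Ent}(\mathrm{MA}(u)|\lambda_t)+\int\psi\,\mathrm{MA}(u)+\bar S\,\mathbf E(u)-n\mathbf E_\Theta(u).\tag{3.3}$$
By Lemmas 1.2 and 3.2, the last three terms are $O(1+d_2(0,u))$. In particular,
$$\mathbf M_t(u)\ge-C\big(1+d_2(0,u)\big).\tag{3.4}$$
Since $\omega^n\le C\mu_t$, the values $\mathbf M_t(\phi_t)$ of a test potential are bounded for small $t$.

### 3.2. Compactness and lower semi-continuity

**Lemma 3.3.** *Let $u_k\to u_0$ strongly, with $d_2(0,u_k)$ bounded. Then $\mathrm{MA}(u_k)\to\mathrm{MA}(u_0)$ weakly on $\mathcal X$, the last three terms of (3.3) converge, and $\mathbf M_0(u_0)\le\liminf\mathbf M_k(u_k)$.*

*Proof.* Comparison with test potentials, using Lemma 1.2 and Proposition 2.5, gives $\mathbf E_\eta(u_k)\to\mathbf E_\eta(u_0)$ for every smooth closed $\eta$. The measures then converge because
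$$n\mathbf E_{dd^cf}(u)=\int f\,\big(\mathrm{MA}(u)-\mathrm{MA}(0)\big)$$
for smooth $f$.

The function $\max\{\psi,-L\}$ is continuous on $\mathcal X$. By Lemma 3.2, using it in place of $\psi$ changes the integrals by $O(1/L)$, uniformly in $k$. So the integrals of $\psi$ converge. The entropy term is lower semi-continuous by (3.2). ∎

*Proof of Theorem B(2).* Pass to a subsequence with weak limit $u_0$. By Lemma 2.2, $u_0\in\mathcal E^1$ and $\limsup\mathbf E(u_k)\le\mathbf E(u_0)$. We prove the opposite inequality.

Choose test potentials with $\phi^j_0\to u_0$ in $d_1$. By (2.1), there is a constant $C$ such that $\phi_k^j\le C$ for each $j$ and all large $k$. Fix $\delta>0$ and put $G_{j,k}=\{\phi^j_k-u_k>\delta\}$.

By (P2), the integrals $\int u_k^2\,\mathrm{MA}(u_k)$ are bounded. Thus (1.1) and Cauchy–Schwarz give, for large $k$,
$$\mathbf E(\phi_k^j)-\mathbf E(u_k)\le\int(\phi_k^j-u_k)_+\mathrm{MA}(u_k)\le\delta+C\,\mathrm{MA}(u_k)(G_{j,k})^{1/2},\tag{3.5}$$
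with $C$ independent of $j$. Weak convergence and (3.1) imply
$$\limsup_k\lambda_k(G_{j,k})\le\lambda_0(\phi^j_0-u_0>\delta/2),$$
and the right side tends to $0$ as $j\to\infty$.

By (3.3), the entropies $\mathrm{Ent}(\mathrm{MA}(u_k)|\lambda_k)$ are bounded. Taking a multiple of an indicator function in (3.2) gives, for every Borel set $G$,
$$\mathrm{MA}(u_k)(G)\le\frac C{\log(1+1/\lambda_k(G))}.$$
In (3.5), let $k\to\infty$, then $j\to\infty$, and then $\delta\to0$. We obtain $\liminf\mathbf E(u_k)\ge\mathbf E(u_0)$, so the convergence is strong. Proposition 2.6 and Lemma 3.3 give the remaining assertions. ∎

### 3.3. Approximation with convergent energy

On a smooth manifold, approximation in $d_2$ with convergent Mabuchi energy is proved in [BDL]. The following argument works on singular fibres.

**Lemma 3.4.** *Let $u\in\mathcal E^2(X_0)$ satisfy $\mathbf M_0(u)<\infty$. There are bounded potentials $u^j$ with $d_2(u^j,u)\to0$ and $\mathbf M_0(u^j)\to\mathbf M_0(u)$. Each density $\mathrm{MA}(u^j)/\mathrm{MA}(0)$ can be taken to lie between two positive constants.*

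*Proof.* Write $\mathrm{MA}(u)=g\,\mathrm{MA}(0)$ and set
$$g_j=\kappa_j\min\{\max\{g,1/j\},j\}.$$
Here $\kappa_j$ is constant on each component, and is chosen to preserve the mass of that component. Since $\kappa_j\to1$, we may assume $\kappa_j\le2$.

By [EGZ], the equation $\mathrm{MA}(u^j)=g_j\mathrm{MA}(0)$ has a bounded solution with the same mean as $u$ on each component. After subtracting a common constant, we have $u,u^j\le0$. Skoda's estimate on a resolution gives $\mathrm{MA}(0)(u^j<-r)\le Ce^{-r/C}$.

Put $\nu=\mathrm{MA}(u)+\mathrm{MA}(0)$, so that $\mathrm{MA}(u^j)\le2\nu$. Both summands of $\nu$ integrate $\psi$ and have finite entropy with respect to $\lambda_0$. By dominated convergence, the first two terms of (3.3) for $u^j$ converge to those for $u$.

**Step 1: uniform integrability.** Set $\varepsilon=1/(16n)$ and $A=\{\varepsilon u^j<u-\varepsilon r\}$. Then
$$\{u^j<-2r\}\subset\{u<-\varepsilon r\}\cup A,\qquad A\subset\{u^j<-r\}.$$
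The comparison principle gives $\mathrm{MA}(u)(A)\le\mathrm{MA}(\varepsilon u^j)(A)$. It also shows that, on $\{u^j<-r\}$, the mass of each $\omega_{u^j}^i\wedge\omega^{n-i}$ is at most that of $\omega_{u^j}^n$. Using (1.5), we find
$$\nu(u^j<-2r)\le h(r)+\tfrac18\nu(u^j<-r),\qquad h(r)=\mathrm{MA}(u)(u<-\varepsilon r)+2Ce^{-r/C}.$$
Since $u\in\mathcal E^2$, the function $rh(r)$ is integrable. The finite numbers $T_j(R)=\int_R^\infty r\,\nu(u^j<-r)\,dr$ satisfy
$$T_j(2R)\le4\int_R^\infty rh(r)\,dr+\tfrac12T_j(R).$$
Taking $R=0$ bounds $T_j(0)$ uniformly. The finite limit $T=\lim_{R\to\infty}\sup_jT_j(R)$ then satisfies $T\le T/2$, so $T=0$. Thus the functions $(u^j)^2$ are uniformly integrable for $\nu$.

**Step 2: convergence.** By Step 1 and (P2), the sequence $d_2(0,u^j)$ is bounded, and hence so is $\mathbf M_0(u^j)$. Apply Theorem B(2) with $t_k=0$. Every strong cluster point has the same Monge–Ampère measure and the same means as $u$. By uniqueness [BEGZ], it equals $u$.

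Therefore $u^j\to u$ in $d_1$, and hence in $L^1(\nu)$. Step 1 improves this to $L^2(\nu)$, and (P2) gives $d_2(u^j,u)\to0$. The last two terms of (3.3) converge as well. ∎

*Proof of Theorem B(3).* If $\mathbf M_0(u_0)=\infty$, any sequence given by (C3) works, by Lemma 3.3. Otherwise, Lemma 3.4 and a diagonal argument reduce us to the case where $u_0$ is bounded and
$$\mathrm{MA}(u_0)=e^{u_0}G_0\,\mathrm{MA}(0),\qquad A^{-1}\le G_0\le A.$$
Approximate $G_0$ in $L^1$ by restrictions of continuous functions on $\mathcal X$ with the same bounds, and diagonalize. This gives functions $G_k$ on $X_k$, with $A^{-1}\le G_k\le A$, converging to $G_0$ in $L^1_{\rm loc}$ along $X_0^{\rm reg}$.

Let $u_k$ be the unique bounded solution [EGZ] of
$$\mathrm{MA}(u_k)=e^{u_k}G_k\,\mathrm{MA}(0).$$
Comparison with constants gives $|u_k|\le\log A$. By Lemma 3.1, the functions $\log(\mathrm{MA}(u_k)/\mu_k)$ are uniformly bounded above, and hence so is $\mathbf M_k(u_k)$.

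By Theorem B(2) and Lemma 3.3, every subsequence has a strong cluster point solving the same equation as $u_0$. So $u_k\to u_0$ strongly, and in $\mathcal E^2$ by Proposition 2.5.

The densities $e^{u_k}G_k$ are uniformly bounded and converge in $L^1_{\rm loc}$. Hence the integrals $\int\log(\mathrm{MA}(u_k)/\mu_k)\,\mathrm{MA}(u_k)$ converge away from $\mathcal Z$. Their contribution near $\mathcal Z$ is bounded above by a constant times the volume there. It follows that $\limsup\mathbf M_k(u_k)\le\mathbf M_0(u_0)$, and Lemma 3.3 gives the reverse inequality. ∎

### 3.4. Convexity

We use the following theorem of Di Nezza–Lu [DL2, Thm. 4.2], which extends Berman–Berndtsson [BB]. Let $Y$ be a compact Kähler manifold with a semipositive big form and a smooth volume form $dV$. Then the functional
$$\mathrm{Ent}(\mathrm{MA}(u)|dV)-n\mathbf E_{\mathrm{Ric}(dV)}(u)$$
is convex along bounded weak geodesics. Recall also that $\mathbf E$ is affine along them.

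The klt case of the next statement is in [PTT, §4].

**Proposition 3.5.** *Each $\mathbf M_t$ is convex and lower semi-continuous on $\mathcal E^2(X_t)$, with dense domain.*

*Proof.* We may assume $t=0$. Lower semi-continuity follows from Lemma 3.3, and density of the domain from Lemma 2.1.

On a log resolution $Y$ of $X_0$, write $\mu_0=\prod|s_i|^{-2b_i}dV$, where $s_i$ cuts out a smooth divisor $B_i$. Since the different is effective [Kol, §4.1], we have $b_i\ge0$ unless $B_i$ is contracted. For bounded $u$, the Poincaré–Lelong formula and integration by parts give
$$\begin{aligned}\mathbf M_0(u)={}&\mathrm{Ent}(\mathrm{MA}(u)|dV)-n\mathbf E_{\mathrm{Ric}(dV)}(u)+\bar S\,\mathbf E(u)\\&+\frac1V\sum_ib_i\sum_{j=0}^{n-1}\int_{B_i}u\,\omega_u^j\wedge\omega^{n-1-j}+\text{const}.\end{aligned}$$
The first line is convex along bounded geodesics, by the quoted theorem applied to each component.

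If $B_i$ is contracted, the positive measures in its term have total mass $\int_{B_i}\omega^{n-1}=0$, so the term vanishes. Otherwise its term is a nonnegative multiple of the Monge–Ampère energy on $B_i$. This is convex, because a geodesic restricts to a subgeodesic.

For general endpoints in the domain, use Lemma 3.4. The approximating geodesics converge by (1.3), and the convexity inequality passes to the limit by lower semi-continuity. ∎

## 4. The Calabi flow in families

### 4.1. Proof of convergence of the flows (Theorem A)

Proposition 3.5 proves the first assertion, so Section 1.4 applies on every fibre.

**Proposition 4.1.** *If $u_k\to u_0$ in $\mathcal E^2$, then $J_\tau u_k\to J_\tau u_0$ in $\mathcal E^2$ for every $\tau>0$.*

*Proof.* Put $y_k=J_\tau u_k$ and $F_k=\mathbf M_k+d_2(u_k,\cdot)^2/2\tau$, and define $y_0$ and $F_0$ in the same way. Compare $y_k$ with a sequence given by Theorem B(3) for $y_0$. This yields
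$$\limsup F_k(y_k)\le F_0(y_0).\tag{4.1}$$
By (3.4), both $d_2(0,y_k)$ and $\mathbf M_k(y_k)$ are bounded. So every subsequence has a strong cluster point $y$.

Each of the two terms of $F_k$ is lower semi-continuous, by Theorem B(2) and Proposition 2.6. Hence $F_0(y)\le F_0(y_0)$, and $y=y_0$ by uniqueness of the minimizer.

Inequality (4.1) now forces both terms to converge. In particular $d_2(u_k,y_k)\to d_2(u_0,y_0)$, and Proposition 2.6 gives convergence in $\mathcal E^2$. ∎

*Proof of Theorem A.* **Step 1: the potentials.** First let the initial data come from a test potential $\phi$, and fix $T>0$. Inequality (1.7) with $v=\phi_k$, together with (3.4), gives
$$\mathbf M_k(\phi_k)-\mathbf M_k(\Phi_s\phi_k)\le C_T\qquad(0\le s\le T).$$
Another application of (1.7) gives
$$d_2(\Phi_s\phi_k,\Phi_{s'}\phi_k)^2\le2C_T|s-s'|\qquad(0\le s,s'\le T).\tag{4.2}$$

For $0<s\le T$, put $\tau=s/m$, $x_j=\Phi_{j\tau}\phi_k$ and $y_j=J_\tau^j\phi_k$. Add (1.7) on $[j\tau,(j+1)\tau]$ with $v=y_{j+1}$ to (1.6) with $u=y_j$ and $v=x_j$. The result is
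$$d_2(x_{j+1},y_{j+1})^2-d_2(x_j,y_j)^2\le2\tau\big(\mathbf M_k(x_j)-\mathbf M_k(x_{j+1})\big).$$
Summing over $j$, we obtain
$$d_2(\Phi_s\phi_k,J^m_{s/m}\phi_k)^2\le2TC_T/m.$$
This holds uniformly for large $k$, and also on $X_0$. Proposition 4.1, applied $m$ times, and (C2) show that $\Phi_s\phi_k\to\Phi_s\phi_0$ in $\mathcal E^2$. By (4.2), we may replace $s$ on the left by $s_k\to s$.

For general initial data, the contraction property gives
$$\limsup_kd_2(c_k(s_k),\Phi_{s_k}\phi_k)\le d_2(u_0,\phi_0),\qquad d_2(c_0(s),\Phi_s\phi_0)\le d_2(u_0,\phi_0).$$
Part (1) follows from Lemma 2.1 and (C2).

**Step 2: the energies.** Let $0<s'<s$, and let $v_k\to c_0(s')$ be given by Theorem B(3). By (1.7) and Step 1,
$$\mathbf M_k(c_k(s))\le\mathbf M_k(v_k)+\frac{d_2(c_k(s'),v_k)^2}{2(s-s')}\longrightarrow\mathbf M_0(c_0(s')).$$
Letting $s'\uparrow s$ and using Lemma 3.3, we get $\mathbf M_k(c_k(s))\to\mathbf M_0(c_0(s))$.

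These are convex functions of $s>0$. Their right derivatives therefore converge wherever the limit is differentiable. This proves (3).

**Step 3: the volume forms.** Fix $s>0$, and put $\nu_k=\mathrm{MA}(c_k(s))$ and $\nu_0=\mathrm{MA}(c_0(s))$. By Step 2 and Lemma 3.3, $\mathrm{Ent}(\nu_k|\lambda_k)\to\mathrm{Ent}(\nu_0|\lambda_0)<\infty$.

Given $\delta>0$, choose $f\in C^0(\mathcal X)$ that attains the supremum in (3.2) for $(\nu_0,\lambda_0)$ up to an error less than $\delta$. Put $\lambda'_t=e^f\lambda_t/\int e^fd\lambda_t$. Then $\mathrm{Ent}(\nu_k|\lambda'_k)<\delta$ for large $k$, and also on $X_0$.

Pinsker's inequality bounds the total variation of $\nu_k-\lambda_k'$, and of $\nu_0-\lambda_0'$, by $\sqrt{2\delta}$. The densities of $\lambda'_k$ converge locally uniformly along $X_0^{\rm reg}$. Letting $\delta\to0$ completes the proof of (2). ∎

### 4.2. Proof of Theorem C

Let $u_0$ have finite slope, and choose $u_k\to u_0$ in $\mathcal E^2$. At a time $s$ where Theorem A(3) holds,
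$$\limsup\mathbf m_k\le|\partial\mathbf M_0|(c_0(s))\le|\partial\mathbf M_0|(u_0).$$
Taking the infimum over $u_0$ proves the first assertion.

Now suppose that $\mathbf m_k\to\mathbf m_0>0$. By convexity and optimality,
$$\mathbf M_k(\ell_k(R))\le C-\mathbf m_kR\qquad(R\ge0),$$
and likewise on $X_0$. Fix $R>0$ and take $w_k\to\ell_0(R)$ as in Theorem B(3). Put
$$\delta_R=R^{-1}\limsup_kd_2(\ell_k(R),w_k).$$
Along a subsequence realizing this upper limit, consider the midpoints of $\ell_k(R)$ and $w_k$. By (1.3), convexity, Theorem B(2) and Proposition 2.6, they have a strong cluster point $z$ with
$$d_2(0,z)\le R\sqrt{1-\delta_R^2/4},\qquad\mathbf M_0(z)\le C-\mathbf m_0R.$$

For every $\varepsilon>0$ there is a point of slope at most $\mathbf m_0+\varepsilon$. The definition of the slope then gives $\mathbf M_0\ge-C_\varepsilon-(\mathbf m_0+\varepsilon)d_2(0,\cdot)$. Therefore
$$\mathbf m_0R\le C+C_\varepsilon+(\mathbf m_0+\varepsilon)R\sqrt{1-\delta_R^2/4}.$$
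Since $\mathbf m_0>0$, it follows that $\delta_R\to0$ as $R\to\infty$.

Finally, fix $r<R$, and let $p_k$ be the point with parameter $r/R$ on the geodesic from $0$ to $w_k$. By Theorem B(1), $p_k\to\ell_0(r)$ in $\mathcal E^2$. Convexity of the distance in a CAT(0) space gives
$$\limsup_kd_2(p_k,\ell_k(r))\le r\delta_R.$$
Letting $R\to\infty$ and applying (C2) finishes the proof. ∎

### 4.3. Remarks on examples

The theorems apply to every semistable Kähler degeneration, including families of curves acquiring nodes. They also apply to $\mathbb Q$-Gorenstein smoothings of stable varieties, with any polarization. When the general fibre is smooth, one may start the flow from the metrics $\omega|_{X_t}$ themselves, although their curvature need not stay bounded as $t\to0$.

Suppose that all fibres with $t\ne0$ are isomorphic, together with their Kähler classes, as happens for a test configuration. Theorem C then says that the infimum of the Calabi energy on the general fibre is at most $\mathbf m_0$.

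This inequality can be strict. Consider a polarized degeneration of $\mathbb P^1\times\mathbb P^1$ to the Hirzebruch surface $\mathbb F_2$. Every Kähler class on $\mathbb P^1\times\mathbb P^1$ contains a cscK metric, so $\mathbf m_t=0$ and $\mathbf M_t$ is bounded below for $t\ne0$. On $\mathbb F_2$ the Futaki invariant never vanishes, so $\mathbf m_0>0$ and $\mathbf M_0(c_0(s))\to-\infty$. In particular, the convergence of energies in Theorem A cannot be uniform as $s\to\infty$.
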